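\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\forceA}{\mathbb{A}}
\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceQ}{\mathbb{Q}}
\newcommand{\forceR}{\mathbb{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\BFA}{\mathsf{BFA}(\sigma\text{-closed}\ast\text{ccc})}
\newcommand{\OCAT}{\mathsf{OCA}_{\mathrm{T}}}
\newcommand{\OCAw}{\mathsf{OCA}^{-}_{\mathrm{T}}}
\newcommand{\ARS}{\mathsf{OCA}_{\mathrm{ARS}}}
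\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ran}{\operatorname{ran}}

\title{Open Colorings, Weak Forcing Axioms and\\ Projective Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if $\omega_1=\omega_1^L$, then the bounded forcing axiom for $\sigma$-closed${}\ast{}$ccc posets implies $\Sigma^1_n$-uniformization for all $n\ge 2$. Under the same assumption on $\omega_1$, the two open coloring axioms, which have no large cardinal strength, imply prewellordering and reduction for all these classes. They do not imply uniformization.
\end{abstract}

\section{Introduction}

Given a definable subset of the plane, one would like to select a point from each nonempty section without making the definition more complicated. A weaker request is to arrange the elements of a definable set in a well-ordered hierarchy of the same complexity.

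\begin{definition}
A pointclass $\Gamma$ has the \emph{uniformization property} if each $A\subset 2^\omega\times 2^\omega$ in $\Gamma$ contains the graph of a function which is in $\Gamma$ and has the same domain as $A$. It has the \emph{prewellordering property} if each $A\in\Gamma$ carries an ordinal valued map $\nu$ such that, with $\nu=\infty$ outside of $A$, both relations ``$x\in A$ and $\nu(x)\le\nu(y)$'' and ``$x\in A$ and $\nu(x)<\nu(y)$'' are in $\Gamma$.
\end{definition}

Either property for $\Sigma^1_n$ yields $\Sigma^1_n$-reduction, and with it $\Pi^1_n$-separation and the failure of $\Sigma^1_n$-separation (see \cite{Mos}). Both hold for $\Sigma^1_2$ in $\ZFC$, uniformization being Kondo's theorem. Addison \cite{Add} obtained them in $L$ for all $\Sigma^1_n$, $n\ge2$, whereas by Moschovakis' periodicity theorems they fail for $\Sigma^1_3$ under projective determinacy.

Hoffelner \cite{Ho1} asked what weak forcing axioms say about this. He forced $\MA$ together with $\Sigma^1_3$-uniformization, and he proved that $\BPFA$ and $\omega_1=\omega_1^{L[r]}$ imply that $\Sigma^1_3$ sets have $\Sigma^1_3(r)$ uniformizations. The implication rests on the well-order of Caicedo and Veli\v{c}kovi\'c \cite{CV} in the projective form of Caicedo and Friedman \cite{CF}, and thus on the forcings behind Moore's mapping reflection principle \cite{Mo2}. Later Hoffelner showed that $\Sigma^1_n$-uniformization for all $n\ge 2$ is consistent with $\BPFA$ \cite{Ho2}, and with Martin's axiom and a large continuum \cite{Ho4}. In the other direction, Martin's axiom for indestructibly ccc posets and $\omega_1=\omega_1^L$ do not imply $\Pi^1_3$-separation \cite{Ho3}.

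Our first theorem weakens the hypothesis of Hoffelner's implication and extends its conclusion to all levels. The axiom $\BFA$ is the bounded forcing axiom for two-step iterations of a $\sigma$-closed and a ccc poset. It is strictly weaker than $\BPFA$, see \cite{AFMS,We}.

\begin{thmA}
Assume $\BFA$, and let $r$ be a real with $\omega_1=\omega_1^{L[r]}$. Then $\Sigma^1_n(r)$ has the uniformization property for every $n\ge2$, and the reals have a $\Delta^1_3(r)$ well-order.
\end{thmA}

The consistency of $\BPFA$ requires a reflecting cardinal \cite{GS}. The pattern of reduction and separation already follows from two partition axioms which require no large cardinal, namely the open coloring axioms of Abraham, Rubin and Shelah \cite{ARS} and of Todor\v{c}evi\'c \cite{To}. Martin's axiom is not assumed here.

\begin{thmB}
Assume $\OCAT$ and $\ARS$, and let $r$ be a real with $\omega_1=\omega_1^{L[r]}$. Then $\Sigma^1_n(r)$ has the prewellordering property, hence the reduction property, for every $n\ge 2$.
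\end{thmB}

Since $r$ can be enlarged, both theorems also hold for the boldface classes. One would like to have the conclusion of Theorem A from the hypothesis of Theorem B. This is impossible.

\begin{thmC}
There is a cardinal preserving generic extension of $L$ in which $\OCAT$ and $\ARS$ hold and every ordinal definable real is constructible. In it, for every $n\ge3$, the lightface class $\Sigma^1_n$ has the prewellordering property but not the uniformization property.
\end{thmC}

We do not decide whether $\MA$ alone suffices in Theorem A or Theorem B.

The proofs use a coding of reals by monotone functions. The idea of letting $\OCAT$ write reals and $\ARS$ limit what has been written is Moore's \cite{Mo1}, who showed in this way that the two axioms imply $2^{\aleph_0}=\aleph_2$. His coding depends on an unbounded family of size $\aleph_2$. Ours depends only on an $\omega_1$-sequence of reals and a ladder system, which is why it gives projective definitions. The part played by ordinals below $\omega_2$ in \cite{CV} is taken over by growth rates of functions from $\omega_1$ to $\omega_1$.

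The rest of this section fixes notation and describes a forcing for the coloring axioms. Sections 2, 3 and 4 prove Theorems B, A and C, in this order.

\subsection{Notation}

Reals are elements of $2^\omega$, ordered lexicographically. For distinct reals, $\Delta(x,y)$ is the first place where they differ. For $f,g:\omega_1\to\omega_1$ we write $f<^*g$ if $f(\xi)<g(\xi)$ for all sufficiently large $\xi$. This relation is well-founded.

An \emph{open graph} on a space $X$ is a symmetric irreflexive open subset of $X^2$. A \emph{clique} is a set of pairwise adjacent points, and a set is \emph{independent} if no two of its points are adjacent. The closure of an independent set is independent. A graph is \emph{countably chromatic} if countably many independent sets cover its vertices.

\subsection{The axioms}

\begin{itemize}
\item $\OCAT$: every open graph on a separable metric space is countably chromatic or has an uncountable clique.
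\item $\OCAw$: the same for subspaces of $2^\omega$ which are unions of $\aleph_1$ closed sets.
\item $\ARS$: if $X$ is a separable metric space of size at most $\aleph_1$, and finitely many open graphs cover all pairs of distinct points of $X$, then $X$ is a countable union of sets each of which is a clique of one of the graphs.
\end{itemize}
It is enough to verify these for $X\subset2^\omega$ and for restrictions of open graphs on $2^\omega$. To see this, fix a countable base $(U_n)$ and replace $x$ by $\{n:x\in U_n\}$.

We use $\BFA$ in the following form.

\begin{fact}[Bagaria \cite{Ba}]\label{bagaria}
Assume $\BFA$. If a $\Sigma_1$-statement with parameters in $H(\omega_2)$ is forced by a $\sigma$-closed${}\ast{}$ccc poset, then it is true.
\end{fact}

The axiom includes $\MA$. In particular it implies $2^{\aleph_0}>\aleph_1$.

\subsection{A forcing for open colorings}\label{forcing}

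The following poset merges the $\CH$-arguments of \cite{ARS} and \cite[Chapter 4]{To} with Jensen's forcing for adding a fast club. We give the proofs because Section \ref{model} needs a version which is definable and homogeneous.

An \emph{ideal} is a nonempty countable set of reals closed under joins and arithmetical reducibility. A \emph{requirement} is a pair $(G,x)$, where $G$ is an open graph on $2^\omega$ and $x$ is a real. When graphs $G_0,\dots,G_{n-1}$ are given, two $n$-tuples $a,b$ are \emph{adjacent} if $(a_i,b_i)\in G_i$ for all $i<n$. For an ideal $M$, a set $\mathcal A$ of requirements is \emph{$M$-consistent} if the following holds for every nonempty finite sequence $((G_i,x_i))_{i<n}$ from $\mathcal A$: each closed $F\subset(2^\omega)^n$ which has a code in $M$ and contains $(x_i)_{i<n}$ contains two adjacent tuples.

\begin{definition}
A condition of $\forceA$ is a pair $(\sigma,\mathcal C)$, where $\mathcal C\subset[2^\omega]^\omega$ is a club and $\sigma=((M_\xi)_{\xi\le\alpha},(\mathcal A_\xi)_{\xi<\alpha})$ for some $\alpha<\omega_1$. We demand that
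\begin{enumerate}
\item $(M_\xi)_{\xi\le\alpha}$ is a continuous $\subset$-increasing sequence of ideals;
\item $\mathcal A_\xi$ is a maximal $M_\xi$-consistent set of requirements $(G,x)$ such that $G$ has a code in $M_\xi$ and $x\in M_{\xi+1}\setminus M_\xi$.
\end{enumerate}
We let $(\sigma',\mathcal C')\le(\sigma,\mathcal C)$ if $\sigma'$ end-extends $\sigma$, all new ideals belong to $\mathcal C$, and $\mathcal C'\subset\mathcal C$.
\end{definition}

The poset $\forceA$ is $\sigma$-closed. It adds a sequence $((M_\xi,\mathcal A_\xi))_{\xi<\omega_1}$ such that the $M_\xi$ exhaust the reals. In the extension put
\[ Y_G=\Big\{x:(G,x)\in\bigcup_{\xi<\omega_1}\mathcal A_\xi\Big\}. \]
Let $\forceQ$ be the finite support product which has, for every open graph $G$ and every set of reals $Y$ with $Y\mathbin{\triangle}Y_G$ countable, $\omega$ copies of the poset of finite $G$-cliques in $Y$. Thus $\forceQ$ depends on the sets $Y_G$ only modulo countable sets. It makes each $Y_G$ a countable union of $G$-cliques.

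\begin{lemma}\label{Qccc}
$\forceA$ forces that $\forceQ$ is ccc.
\end{lemma}

\begin{proof}
We first show the following. Suppose that $((G_i,x_i))_{i<n}$ is a nonempty sequence from $\bigcup_{\xi\ge\gamma}\mathcal A_\xi$, and $F$ is a closed set which has a code in $M_\gamma$ and contains $(x_i)_{i<n}$. Then $F$ contains two adjacent tuples.

We use induction on the number of stages $\xi$ which occur. Let $\xi$ be the last one, and write the tuple as $(p,q)$, where $q$ consists of the coordinates of stage $\xi$. The section $F_p$ has a code in $M_\xi$ and contains $q$, so it contains adjacent tuples. Choose clopen boxes $U,U'$ meeting $F_p$ such that every element of $U$ is adjacent to every element of $U'$. If $p$ is empty we are done. Otherwise consider the set of all $p'$ for which $F_{p'}$ meets both $U$ and $U'$. It is closed by compactness, has a code in $M_\gamma$ and contains $p$. So it contains adjacent $p',p''$, and we extend these into $U$ and $U'$ respectively.

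It suffices to prove the ccc for finite subproducts of $\forceQ$. Thin out an uncountable family of conditions so that, in each factor, the cliques have the same size and form a $\Delta$-system, and the points outside the root lie in the relevant $Y_G$. List the points of a condition outside the roots as a tuple. By openness we may also assume that points in different positions of the same factor are adjacent even when they come from different conditions. Then two conditions with adjacent tuples are compatible. The closure $F$ of the set of tuples has a code in some $M_\gamma$, and one of the tuples avoids $M_\gamma$. Hence $F$ contains adjacent tuples, and by openness so does the family.
\end{proof}

\begin{lemma}\label{effect}
Let $X\subset2^\omega$, and let $G,G_0,\dots,G_m$ be open graphs on $2^\omega$.
\begin{enumerate}
\item If $G$ is not countably chromatic on $X$, then $\forceA\ast\dot\forceQ$ adds an uncountable $G$-clique in $X$.
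\item If $G_0,\dots,G_m$ cover all pairs of distinct points of $X$, then $\forceA\ast\dot\forceQ$ makes $X$ a countable union of cliques of these graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the last ideal $M$ of a condition contains a code for $G$. Pick $x\in X$ outside of all closed $G$-independent sets with a code in $M$. Then $x\notin M$, and $\{(G,x)\}$ is $M$-consistent. So an extension of the condition puts $x$ into $Y_G$. By density $X\cap Y_G$ is uncountable.

(2) By density, for all large $\xi$ there is in the ground model a countable $N\prec H(\theta)$ which contains $X,G_0,\dots,G_m$ and satisfies $N\cap2^\omega=M_\xi$. Fix such $\xi,N$ and let $x\in X\cap M_{\xi+1}\setminus M_\xi$. It is enough to show that some $(G_j,x)$ is in $\mathcal A_\xi$.

Suppose not. By maximality there are requirements $((H_i,p_i))_{i<n}$ in $\mathcal A_\xi$ and closed sets $F_j\in N$ containing $(p,x)$ such that $F_j$ has no two tuples adjacent for $H_0,\dots,H_{n-1},G_j$. The set
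\[ Z=\Big\{(a,u)\in\bigcap_{j\le m}F_j:u\in X\Big\} \]
belongs to $N$. If $(a,u),(b,u')\in Z$ and $a,b$ are adjacent, then $u=u'$. If $n=0$ this makes $x$ definable from $Z$, so $x\in N$, a contradiction.

Let $n>0$, and let $A$ be the projection of $Z$ to the first $n$ coordinates. The set of tuples of $A$ without a neighbor in $A$ belongs to $N$, and its closure has no adjacent tuples. By consistency $p$ is not in this set. So there are basic open boxes $U\ni p$ and $U'$ such that $U'$ meets $A$ and all pairs in $U\times U'$ are adjacent. Now $x$ is the only $u$ such that $(a,u)\in Z$ for some $a\in U$. Again $x\in N$, a contradiction.
\end{proof}

For $|X|\le\aleph_1$, the conclusion of (2) is a $\Sigma_1$-statement about $X$ and the graphs. If $X$ is a union of $\aleph_1$ closed sets, the existence of an uncountable clique is a $\Sigma_1$-statement about $G$ and the sequence of their codes. So Fact \ref{bagaria} gives:

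\begin{corollary}\label{BFAOCA}
$\BFA$ implies $\OCAw$ and $\ARS$.
\end{corollary}

\section{Open colorings and the prewellordering property}\label{pwo}

Throughout this section we assume $\OCAw$ and $\ARS$. Fix distinct reals $(e_\alpha)_{\alpha<\omega_1}$, and for each limit $\delta<\omega_1$ an increasing cofinal map $\lambda_\delta:\omega\to\delta$. Let $\mathcal J$ be the set of all tails $J=(\lambda_\delta(m+k))_{k<\omega}$ of these ladders. We write $J\subset[\xi,\eta]$ if $\xi\le J(0)$ and $\sup J\le\eta$. For given $\xi,\eta$ there are only countably many such $J\in\mathcal J$. For any increasing sequence $J$ of countable ordinals let
\[ J[k]=(e_{J(k)},e_{J(k+1)})\in 2^\omega\times2^\omega. \]

\subsection{Reading reals from ladders}

We use two kinds of open graphs.
\begin{itemize}
\item Let $(a,b),(a',b')\in2^\omega\times2^\omega$ differ in both coordinates. They are adjacent in $S_0$ if $a<a'\Leftrightarrow b<b'$, and adjacent in $S_1$ otherwise. Points which share a coordinate are adjacent in neither graph.
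\item Reals $v,v'$ are adjacent in $T_{i,\varepsilon}$, for $i<\omega$ and $\varepsilon<2$, if they differ in at least $i+2$ places, and the first such places $d_0<\dots<d_{i+1}$ satisfy $v(d_0)+v(d_{i+1})\equiv\varepsilon\pmod 2$.
\end{itemize}
The second relation is symmetric, because exchanging $v$ and $v'$ changes both summands.

\begin{lemma}\label{small}
\begin{enumerate}
\item If $A$ is $S_0$-independent and $A'$ is $S_1$-independent, then only countably many $\xi$ admit an $\eta>\xi$ with $(e_\xi,e_\eta)\in A\cap A'$.
\item If $B$ is $T_{i,0}$-independent and $B'$ is $T_{i,1}$-independent, then $B\cap B'$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two points of $A\cap A'$ share a coordinate, so this set lies on a vertical or a horizontal line. As $\xi<\eta$, (1) follows in both cases. Any two elements of $B\cap B'$ differ in only finitely many places, which gives (2).
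\end{proof}

\begin{definition}
A \emph{reading} is a real $z$ which codes closed $S_{1-\varepsilon}$-independent sets $A_{\varepsilon,m}$ and closed $T_{i,1-\varepsilon}$-independent sets $B_{i,\varepsilon,m}$, for $\varepsilon<2$ and $i,m<\omega$. It determines three partial functions.
\begin{enumerate}
\item For $\xi<\eta$, $s^z(\xi,\eta)$ is the least $\varepsilon$ with $(e_\xi,e_\eta)\in\bigcup_mA_{\varepsilon,m}$.
\item For $J\in\mathcal J$, $v^z(J)$ is the real $v$ with $v(2k)=s^z(J(k),J(k+1))$ and $v(2k+1)=e_{J(0)}(k)$ for all $k$.
\item $\varphi^z(J)$ is the real whose $i$-th digit is the least $\varepsilon$ with $v^z(J)\in\bigcup_mB_{i,\varepsilon,m}$.
\end{enumerate}
The reals $v^z(J)$ and $\varphi^z(J)$ are defined only if all their digits are.
\end{definition}

Note that $v^z(J)$ determines $J(0)$, and that $\ran\varphi^z$ has size at most $\aleph_1$.

\begin{lemma}\label{readings}
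\begin{enumerate}
\item For readings $z,z'$ there is $\gamma<\omega_1$ such that $s^z(\xi,\eta)=s^{z'}(\xi,\eta)$ if $\xi\ge\gamma$, and $\varphi^z(J)=\varphi^{z'}(J)$ if $J(0)\ge\gamma$, whenever both sides are defined.
\item For every $f:\omega_1\to\omega_1$ there is a reading $z$ such that, for all $\xi$, the value $s^z(\xi,\eta)$ is defined if $\xi<\eta\le f(\xi)$, and $\varphi^z(J)$ is defined if $J\subset[\xi,f(\xi)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{small}(1) to the countably many pairs of closed sets coded by $z$ and $z'$. This gives the claim for $s$, so $v^z(J)=v^{z'}(J)$ when $J(0)$ is large. By Lemma \ref{small}(2), only countably many of these reals receive different values in the last step, and they bound $J(0)$.

(2) We may assume that $f$ is nondecreasing. The set of all $(\xi,\eta)$ with $\xi<\eta\le f(\xi)$ has countable horizontal and vertical sections. It therefore splits into countably many pieces in which distinct pairs differ in both coordinates. Apply $\ARS$ to $S_0,S_1$ on the points $(e_\xi,e_\eta)$ of each piece, and let the $A_{\varepsilon,m}$ list the closures of the resulting $S_\varepsilon$-cliques.

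This defines $v^z(J)$ for all required $J$. Split these at most $\aleph_1$ reals into countably many pieces in which distinct reals differ infinitely often. For each $i$ apply $\ARS$ to $T_{i,0},T_{i,1}$ on each piece, and take closures again.
\end{proof}

\subsection{Every real is read}

For a countable $M\prec H(\theta)$, with $\theta$ large, let $C_M$ be the intersection of all clubs of $\omega_1$ which belong to $M$. All such models are assumed to contain $(e_\alpha)_{\alpha<\omega_1}$ and $\mathcal J$. If $a$ is an increasing sequence of countable ordinals, call $k$ a \emph{junction} of $a$ if $C_M$ meets the interval $(a(k),a(k+1)]$. The next lemma is a form of an argument which goes back to Baumgartner \cite{Bau}.

\begin{lemma}\label{free}
Let $Z\in M$ be a set of increasing $n$-tuples of countable ordinals, $n\ge1$, and let $a\in Z$ with $a(0)\notin M$. Put $I=\{0\}\cup\{k+1:k\text{ is a junction of }a\}$. For every $\tau:I\to2$ there are $b,b'\in Z$ which differ in all coordinates and satisfy, for all $k\in I$,
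\[ e_{b(k)}<e_{b'(k)}\iff\tau(k)=0. \]
\end{lemma}

\begin{proof}
We use induction on $|I|$. Let $k=\max I$, and for a $k$-tuple $p$ put $Z_p=\{b(k):b\in Z,\ b\res k=p\}$. We claim that $Z_{a\res k}$ is uncountable. For $k=0$ this set is in $M$ and has an element outside of $M$. For $k>0$, consider the set of $\gamma$ such that $Z_p\subset\gamma$ whenever $p\in\gamma^k$ and $Z_p$ is countable. It is a club in $M$, so it meets $(a(k-1),a(k)]$, and the claim follows.

Choose basic clopen sets $U<U'$, each containing $e_\beta$ for uncountably many $\beta\in Z_{a\res k}$. Let $Z'$ be the set of all $p$ such that $U,U'$ have this property for $Z_p$. Then $a\res k\in Z'\in M$. If $k>0$, the induction hypothesis gives suitable $p,p'\in Z'$. If $k=0$, let both be empty. Extend $p$ to $b\in Z$ with $e_{b(k)}\in U$ if $\tau(k)=0$, and $e_{b(k)}\in U'$ otherwise. Then extend $p'$ to $b'\in Z$ with $e_{b'(k)}$ in the other set and $b'(k)>\max b$.
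\end{proof}

So we can prescribe the digits of $v^z(J)$ at junctions, but we have no control between them, and a reading does not know where the junctions are. The graphs $T_{i,\varepsilon}$ circumvent this by looking only at the places where two reals differ.

Let $\Omega$ be the set of pairs $(J,v)\in\mathcal J\times2^\omega$ such that $v(2k+1)=e_{J(0)}(k)$ for all $k$. Identifying $J$ with $(e_{J(k)})_{k<\omega}$, we regard $\Omega$ as a subspace of $(2^\omega)^\omega\times2^\omega\cong2^\omega$. It is a union of $\aleph_1$ closed sets.

\begin{definition}
Let $y$ be a real. Two points $(J,v),(J',v')$ of $\Omega$ are adjacent in $G_y$ if $v\ne v'$, the number $n=\lfloor\Delta(v,v')/2\rfloor$ is positive, and for all $k<n$,
\[ (J[k],J'[k])\in S_{v(2k)}\quad\text{and}\quad(v,v')\in T_{k,y(k)}. \]
\end{definition}

This is an open graph on $\Omega$.

\begin{lemma}\label{chromatic}
$G_y$ is not countably chromatic.
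\end{lemma}

\begin{proof}
Let $\Omega=\bigcup_m\Omega_m$, and let $M$ contain the sequence $(\Omega_m)$. Choose $J\in\mathcal J$ such that $J(0)\notin M$ and $\sup J$ is a limit point of $C_M$. Then $J$ has infinitely many junctions.

Suppose that $k$ is not a junction. Write $C_M$ as the intersection of a decreasing sequence of clubs $D_j\in M$, and let $f_j(\xi)=\min(D_j\setminus(\xi+1))$. The ordinal $\sup_jf_j(J(k))$ lies in $C_M$, so it exceeds $J(k+1)$. Hence $J(k+1)\le f_j(J(k))$ for some $j$. By Lemma \ref{readings}(2), applied to $f_j$ inside $M$, there are $\varepsilon_k<2$ and an $S_{1-\varepsilon_k}$-independent set $W_k\in M$ with $J[k]\in W_k$.

Let $Q$ be the compact set of all reals $u$ such that $u(k)=\varepsilon_k$ whenever $k$ is not a junction. For any $J'\in\mathcal J$ and any real $u$, let $\langle J',u\rangle$ denote the point $(J',v)\in\Omega$ with $v(2k)=u(k)$ for all $k$. By the Baire category theorem there are $m$ and a finite string $t$ such that $\{u\in Q:\langle J,u\rangle\in\Omega_m\}$ is dense in the nonempty set $\{u\in Q:t\subset u\}$.

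Pick a junction $n\ge\max(1,|t|)$ and junctions $n=j_0<j_1<\dots<j_n$, and let $\ell=j_n+1$. The elements of $Q$ are unrestricted at junctions. So there are strings $w,w'\supset t$ of length $\ell$, both initial segments of elements of $Q$, which differ exactly at $j_0,\dots,j_n$ and satisfy
\[ w(j_0)+w(j_{k+1})\equiv y(k)\pmod 2\qquad(k<n). \]
Let $Z$ be the set of increasing $(n+1)$-tuples $b$ such that
\begin{enumerate}
\item $\Omega_m$ contains a point $\langle J_1,u_1\rangle$ with $b\subset J_1$ and $w\subset u_1$;
\item $\Omega_m$ contains a point $\langle J_2,u_2\rangle$ with $b\subset J_2$ and $w'\subset u_2$;
\item $e_{b(0)}\res\ell=e_{J(0)}\res\ell$;
\item $b[k]\in W_k$ for each $k<n$ which is not a junction of $J$.
\end{enumerate}
This definition uses finitely many parameters from $M$, so $Z\in M$. Also $J\res(n+1)\in Z$. Put $\tau(k)=\sum_{j<k}w(j)\bmod2$ for $k\le n$, and let $b,b'\in Z$ be given by Lemma \ref{free} for $\tau\res I$.

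If $k<n$ is not a junction, then $b[k],b'[k]\in W_k$ differ in both coordinates, so they are adjacent in $S_{\varepsilon_k}=S_{w(k)}$. By induction on $k$, the equivalence $e_{b(k)}<e_{b'(k)}\Leftrightarrow\tau(k)=0$ therefore holds for all $k\le n$. Thus $(b[k],b'[k])\in S_{w(k)}$ for all $k<n$.

Let $(J_1,v_1)$ witness (1) for $b$, and let $(J_2,v_2)$ witness (2) for $b'$. By (3), the places below $2\ell$ where $v_1$ and $v_2$ differ are exactly $2j_0,\dots,2j_n$. Hence $\Delta(v_1,v_2)=2n$, and $(v_1,v_2)\in T_{k,y(k)}$ for all $k<n$. So $\Omega_m$ contains two adjacent points.
\end{proof}

\begin{definition}
For a reading $z$ and a real $y$ let
\[ g^z_y(\xi)=\min\{\sup J: J\in\mathcal J,\ J(0)\ge\xi,\ \varphi^z(J)=y\}. \]
We call $z$ \emph{adequate for $y$} if $g^z_y(\xi)$ exists for every $\xi<\omega_1$ and, for all sufficiently large $\xi$, the value $\varphi^z(J)$ is defined for every $J\subset[\xi,g^z_y(\xi)]$.
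\end{definition}

\begin{lemma}\label{adequate}
Every real $y$ has an adequate reading. If $z,z'$ are adequate for $y$, then $g^z_y(\xi)=g^{z'}_y(\xi)$ for all sufficiently large $\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{chromatic} and $\OCAw$, there is an uncountable $G_y$-clique $X$. Its members have distinct values $J(0)$. Choose $f$ such that for every $\xi$ some $(J,v)\in X$ has $J\subset[\xi,f(\xi)]$, and let $z$ be as in Lemma \ref{readings}(2).

Fix $k$ and a string $t$ of length $2k+2$, and let $(J,v)$ range over the members of $X$ with $t\subset v$. The points $J[k]$ form an $S_{t(2k)}$-clique, and the reals $v$ form a $T_{k,y(k)}$-clique. By Lemma \ref{small}, if $J(0)$ is large, then $J[k]$ is in none of the sets $A_{1-t(2k),m}$ coded by $z$, and $v$ is in none of the sets $B_{k,1-y(k),m}$.

There are countably many pairs $k,t$. So whenever $(J,v)\in X$, $J(0)$ is large and $\varphi^z(J)$ is defined, we have $v^z(J)=v$ and $\varphi^z(J)=y$. It follows that $g^z_y$ is total and $g^z_y(\xi)\le f(\xi)$ for large $\xi$. Hence $z$ is adequate.

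Now let $z,z'$ be adequate, and suppose that $\xi$ is large and $g^z_y(\xi)<g^{z'}_y(\xi)$. Let $J$ witness the value $g^z_y(\xi)$. Then $\varphi^{z'}(J)$ is defined, and it equals $y$ by Lemma \ref{readings}(1). This contradicts the minimality of $g^{z'}_y(\xi)$.
\end{proof}

Each real $y$ thus has a growth rate $g_y$, well defined up to countably many values.

\begin{lemma}\label{visible}
Suppose that, for all large $\xi$, $\varphi^z(J)$ is defined for every $J\subset[\xi,f(\xi)]$. Then $f<^*g_y$ for every $y\notin\ran\varphi^z$.
\end{lemma}

\begin{proof}
Let $z'$ be adequate for $y$. If $g^{z'}_y(\xi)\le f(\xi)$ for arbitrarily large $\xi$, then $\varphi^z$ is defined at ladders $J$ with $\varphi^{z'}(J)=y$ and $J(0)$ arbitrarily large. By Lemma \ref{readings}(1), $y\in\ran\varphi^z$.
\end{proof}

\begin{definition}
Let $P(x)$ be the set of reals $y$ for which $g_x<^*g_y$ fails. A \emph{chain from $x$} is a finite sequence $x=y_0,\dots,y_m$ with $y_{j+1}\in P(y_j)$ for $j<m$. We write $y\preceq x$ if some chain from $x$ ends in $y$, and $y\prec x$ if $x\preceq y$ fails.
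\end{definition}

\begin{lemma}\label{prewellorder}
If $z$ is adequate for $x$, then $P(x)\subset\ran\varphi^z$. The relation $\preceq$ is a prewellorder of the reals, and each set $\{y:y\preceq x\}$ has size at most $\aleph_1$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{visible} for $f=g^z_x$. It gives $|P(x)|\le\aleph_1$, and hence the bound on initial segments. Clearly $\preceq$ is reflexive and transitive. It is total because $g_x<^*g_y$ and $g_y<^*g_x$ cannot both hold. Finally, $y\prec x$ implies $x\notin P(y)$, that is, $g_y<^*g_x$. So $\prec$ is well-founded.
\end{proof}

\subsection{The complexity of the prewellorder}

Assume now in addition that $\omega_1=\omega_1^{L[r]}$. Let $e_\alpha$ be the $<_{L[r]}$-least real coding a well-order of type $\alpha$, and let $\lambda_\delta$ be the $<_{L[r]}$-least ladder on $\delta$.

We suppress the parameter $r$, and call a relation on $H(\omega_1)$ a $\Sigma^1_n$ relation if it is $\Sigma_{n-1}$-definable over $H(\omega_1)$ from $r$. For relations on reals and $n\ge2$ this agrees with the usual class $\Sigma^1_n(r)$. The set $\mathcal J$ and the map $\alpha\mapsto e_\alpha$ are $\Delta^1_2$. So are the relations ``$z$ is a reading'', ``$\varphi^z(J)$ is defined'', ``$\varphi^z(J)=y$'' and ``$g^z_y(\xi)=\eta$''.

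The next lemma replaces almost disjoint coding.

\begin{lemma}\label{omega1}
\begin{enumerate}
\item For every sequence of reals $(w_\alpha)_{\alpha<\omega_1}$ there is a real $c$ such that each $w_\alpha$ is arithmetical in $c\oplus e_\alpha$.
\item For $n\ge3$, the $\Sigma^1_n$ relations are closed under the quantifiers $\forall\alpha<\omega_1$ and $\forall u\in L_{\omega_1}[r,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $\ARS$ for $S_0,S_1$, the injection $e_\alpha\mapsto w_\alpha\oplus e_\alpha$ is a countable union of strictly monotone functions $h$. For each $h$, choose a countable subset $E$ of its domain such that $h[E]$ is dense in $\ran h$ and contains the countably many points of $\ran h$ which are isolated from one side. For $a\notin E$, the value $h(a)$ is the supremum of $\{h(b):b\in E,\ b<a\}$ if $h$ is increasing, and the infimum if $h$ is decreasing. Let $c$ code all the restrictions $h\res E$.

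(2) Let $\psi$ be $\Pi^1_{n-1}$, and let $(\Phi_j)_{j<\omega}$ list the arithmetical operators. By (1),
\[ \forall\alpha\,\exists w\in2^\omega\,\psi(\alpha,w)\iff\exists c\,\forall\alpha\,\exists j<\omega\ \psi(\alpha,\Phi_j(c\oplus e_\alpha)), \]
and the right side is $\Sigma^1_n$. The second quantifier is $\forall\alpha$ followed by a quantifier over the countable set $L_\alpha[r,c]$.
\end{proof}

\begin{lemma}\label{bounded}
The relations $\preceq$ and $\prec$ are $\Sigma^1_3$. For $n\ge3$, the $\Sigma^1_n$ relations are closed under the quantifiers $\forall y\preceq x$ and $\forall y\prec x$.
\end{lemma}

\begin{proof}
By Lemma \ref{omega1}(2), ``$z$ is adequate for $y$'' is $\Sigma^1_3$. By Lemma \ref{adequate}, both $y\in P(x)$ and its negation say that there exist adequate readings whose growth rates compare in a certain way. Apart from adequacy, this needs only quantifiers over countable ordinals in front of a $\Delta^1_2$ relation. So $y\in P(x)$ is $\Delta^1_3$, and $\preceq$ is $\Sigma^1_3$.

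Let $\psi$ be $\Sigma^1_n$. We claim that $\forall y\preceq x\ \psi(y)$ is equivalent to the following statement, which is $\Sigma^1_n$ by Lemma \ref{omega1}(2).
\begin{quote}
There is a real $c$ with $x\in L[r,c]$ such that, for every chain $y_0,\dots,y_m$ from $x$ which belongs to $L[r,c]$, $\psi(y_m)$ holds and $L[r,c]$ contains a reading adequate for $y_m$.
\end{quote}
For one direction, Lemma \ref{prewellorder} and Lemma \ref{omega1}(1) give a $c$ such that $L[r,c]$ contains $x$ and adequate readings for all $y\preceq x$. For the other, note that $z\in L[r,c]$ implies $\ran\varphi^z\subset L[r,c]$. So by Lemma \ref{prewellorder} and induction on length, every chain from $x$ belongs to $L[r,c]$.

Finally, $y\prec x$ is equivalent to $\forall u\preceq y\ (u\ne x)$, and $\forall y\prec x\ \psi(y)$ is equivalent to $\forall y\preceq x\ (x\preceq y\lor\psi(y))$.
\end{proof}

\begin{proof}[Proof of Theorem B]
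The case $n=2$ is classical. Let $n\ge3$ and $A=\{x:\exists w\,\psi(x,w)\}$, where $\psi$ is $\Pi^1_{n-1}$. For $x\in A$ let $\nu(x)$ be the least $\preceq$-rank of a witness $w$. The two relations required of $\nu$ are
\begin{gather*}
\exists w\,(\psi(x,w)\land\forall w'\prec w\ \lnot\psi(y,w')),\\
\exists w\,(\psi(x,w)\land\forall w'\preceq w\ \lnot\psi(y,w')).
\end{gather*}
Both are $\Sigma^1_n$ by Lemma \ref{bounded}.
\end{proof}

\section{$\BFA$ and the uniformization property}

Assume $\BFA$ and $\omega_1=\omega_1^{L[r]}$. By Corollary \ref{BFAOCA}, all of Section \ref{pwo} is available. The prewellorder narrows a choice down to $\aleph_1$ candidates. To single out one of them, we let each initial segment of $\preceq$ code at most one real.

An \emph{enumeration} of a set of reals $N$ is a sequence $((y_i,z_i))_{i<\omega_1}$ such that $N=\{y_i:i<\omega_1\}$ and each $z_i$ is adequate for $y_i$. Given an enumeration, write $g_i=g^{z_i}_{y_i}$. For $0<\delta<\omega_1$ define an increasing sequence $K_\delta$ by
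\[ K_\delta(0)=\delta,\qquad K_\delta(k+1)=\sup_{i<\delta}g_i(K_\delta(k)). \]

\begin{definition}
A set of reals $N$ \emph{codes} the real $x$ if there are an enumeration of $N$, a club $D\subset\omega_1\setminus\{0\}$ and a reading $z$ such that
\[ s^z(K_\delta(k),K_\delta(k+1))=x(k)\quad\text{for all }\delta\in D\text{ and }k<\omega. \]
\end{definition}

\begin{lemma}\label{unique}
A set of reals codes at most one real.
\end{lemma}

\begin{proof}
Take two enumerations of $N$. By Lemma \ref{adequate}, club many $\delta$ have the following two properties: both enumerations list the same reals below $\delta$, and any two functions attached to the same real at indices below $\delta$ agree on $[\delta,\omega_1)$. For such $\delta$ the two sequences $K_\delta$ coincide. Now apply Lemma \ref{readings}(1) at a large such $\delta$ which lies in both clubs.
\end{proof}

For a real $w$ put $N_w=\{y:y\prec w\}$.

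\begin{lemma}\label{coded}
Every real $x$ is coded by some $N_w$.
\end{lemma}

\begin{proof}
Since $2^{\aleph_0}>\aleph_1$, Lemmas \ref{readings}(2) and \ref{visible} show that
\begin{equation}\label{cofinal}
\text{for every }f:\omega_1\to\omega_1\text{ there is a real }y\text{ with }f<^*g_y.
\end{equation}
Let $V[H]$ be an extension by the $\sigma$-closed collapse of $2^{\aleph_0}$ to $\omega_1$. It has the same reals as $V$, and adequacy is absolute. In $V[H]$ fix an enumeration of $2^\omega\cap V$. Let $D$ be the club of all $\delta>0$ such that $\sup K_{\delta'}<\delta$ whenever $0<\delta'<\delta$.

Let $\forceR_k$ be the poset of finite $F\subset D$ for which $\{K_\delta[k]:\delta\in F\}$ is an $S_{x(k)}$-clique. Let $\forceR$ be the finite support product of $\omega$ copies of each $\forceR_k$.

We show that $\forceR$ is ccc. Consider an uncountable family of conditions. We may assume that they have the same support, and that it involves only $\forceR_k$ for $k<\ell$. We may also assume that the finite subsets of $D$ which they mention form a $\Delta$-system whose root is an initial segment of each, and that the order preserving maps between these sets carry the conditions to each other.

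Within one condition, the ordinals $K_\delta(k)$ with $k\le\ell$ are pairwise distinct. After thinning out again, the corresponding reals lie, position by position, in fixed pairwise disjoint basic clopen sets. Consequently two conditions of the family are compatible as soon as
\begin{equation}\label{diagonal}
(K_\delta[k],K_{\delta'}[k])\in S_{x(k)}
\end{equation}
for all $k<\ell$ and all $\delta,\delta'$ in corresponding positions outside the root.

Assign to each condition the concatenation of the sequences $K_\delta\res(\ell+1)$, for its ordinals $\delta$ outside the root in increasing order. This is an increasing tuple $a$ of a fixed length $n$. Let $F\subset(2^\omega)^n$ be the closure of the set of all the resulting $(e_{a(j)})_{j<n}$. As $F$ is coded by a real, it belongs to $V$. So does the set $Z$ of increasing $n$-tuples $b$ with $(e_{b(j)})_{j<n}\in F$.

In $V$ take a countable $M\prec H(\theta)$ with $Z\in M$, and let $f(\xi)=\min(C_M\setminus(\xi+1))$. By \eqref{cofinal} there is $i$ with $f<^*g_i$. Hence for all large $\delta$ and all $k$,
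\[ K_\delta(k)<f(K_\delta(k))<K_\delta(k+1). \]
Choose a condition of the family whose ordinals outside the root are this large and not in $M$. Then $C_M$ separates any two consecutive entries of its tuple $a\in Z$. (Between the parts which belong to $\delta<\delta'$, use $K_\delta(\ell+1)<\delta'$.)

By Lemma \ref{free}, applied in $V$, the set $F$ contains two tuples which compare strictly, in any prescribed way, in each coordinate. These are open conditions, so the same is true of the tuples which come from the family. A suitable prescription gives \eqref{diagonal}. Thus $\forceR$ is ccc.

After forcing with $\forceR$, each set $\{K_\delta[k]:\delta\in D\}$ is a countable union of $S_{x(k)}$-cliques. Take their closures as the sets $A_{\varepsilon,m}$ of a reading, and let all $B_{i,\varepsilon,m}$ be empty. By Lemma \ref{small}, this reading and a tail of $D$ witness that $2^\omega\cap V$ codes $x$. So the following is forced:
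\begin{quote}
Some set $N$ codes $x$ by means of an enumeration $((y_i,z_i))_{i<\omega_1}$ such that $\ran\varphi^{z_i}\subset N$ for all $i$.
\end{quote}
This is a $\Sigma_1$-statement about $x$, $(e_\alpha)_{\alpha<\omega_1}$ and $\mathcal J$. By Fact \ref{bagaria} it is true in $V$. By Lemma \ref{prewellorder}, a witness $N$ contains $P(y)$ for each $y\in N$, so it is closed downwards under $\preceq$. Since $|N|\le\aleph_1<2^{\aleph_0}$, there is a $\preceq$-minimal $w\notin N$, and then $N=N_w$.
\end{proof}

\begin{lemma}\label{codecomplexity}
The relation ``$N_w$ codes $x$'' is $\Sigma^1_3$.
\end{lemma}

\begin{proof}
Let $d_\xi\subset\omega$ be the set of codes of the initial segments of $e_\xi$. For $c\subset\omega$ and $\alpha<\omega_1$ define the real $c_\alpha$ by letting $c_\alpha(k)=1$ if and only if $c\cap d_{\omega\cdot\alpha+k}$ is infinite. The map $(c,\alpha)\mapsto c_\alpha$ is $\Delta^1_2$. By $\MA$ and almost disjoint coding, every $\omega_1$-sequence of reals has the form $(c_\alpha)_{\alpha<\omega_1}$. So the enumeration and the club $D$ can be given by a single real.

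We then have to say that each $z_i$ is adequate for $y_i$, that $D$ is a club, that the required equations hold for each $\delta\in D$, and that
\[ \forall i\ (y_i\prec w)\ \land\ \forall y\prec w\ \exists i\ (y=y_i). \]
All of this is $\Sigma^1_3$ by Lemmas \ref{omega1} and \ref{bounded}.
\end{proof}

What remains is Addison's minimization argument.

\begin{proof}[Proof of Theorem A]
Fix a $\Pi^1_2$ relation $\psi$ such that $N_w$ codes $x$ if and only if $\exists c\,\psi(c,w,x)$. We regard a triple $u=(c,w,x)$ as a real. Its \emph{key} is the pair consisting of the $\preceq$-ranks of $u$ and of $w$, and keys are well-ordered lexicographically. By Lemma \ref{coded}, every real is the last entry of a triple satisfying $\psi$. By Lemma \ref{unique}, two such triples with the same key have the same last entry.

The case $n=2$ is Kondo's theorem. Let $n\ge3$ and
\[ A=\{(a,b):\exists b'\ \chi(a,b\oplus b')\}, \]
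where $\chi$ is $\Pi^1_{n-1}$. Put $(a,b)$ into $A^*$ if there is a triple $u=(c,w,x)$, with $x$ of the form $b\oplus b'$, such that $\psi(u)$ and $\chi(a,x)$ hold and
\[ \forall u'=(c',w',x')\preceq u\ \big(\lnot\psi(u')\lor\lnot\chi(a,x')\lor(u\preceq u'\land w\preceq w')\big). \]
By Lemma \ref{bounded}, $A^*$ is $\Sigma^1_n$. The displayed formula says that $u$ has the least key among the triples satisfying $\psi$ and $\chi(a,\cdot)$. So $A^*$ uniformizes $A$.

Finally, well-order the reals $x$ by the least key of a triple which satisfies $\psi$ and ends in $x$. Then $x$ precedes $x'$ if and only if some $u=(c,w,x)$ satisfies $\psi$, and every $u'=(c',w',x')\preceq u$ satisfying $\psi$ has $u\preceq u'$ and $w\prec w'$. This linear order is $\Sigma^1_3$, hence $\Delta^1_3$.
\end{proof}

\section{Open colorings without the uniformization property}\label{model}

We iterate the forcing of Section \ref{forcing} over $L$. Let $(\forceP_\alpha)_{\alpha\le\omega_2}$ be the countable support iteration which uses $\forceA$ at each even stage and the associated $\forceQ$ at the following stage.

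For the chain condition we use Shelah's $\aleph_2$-p.i.c. A poset has this property if the following holds for all large $\theta$. Whenever $N_0,N_1\prec H(\theta)$ are countable and contain the poset, $h:N_0\to N_1$ is an isomorphism fixing the poset, and $p\in N_0$ is a condition, some $N_0$-generic $q\le p,h(p)$ forces that $h$ maps $\dot G\cap N_0$ onto $\dot G\cap N_1$. (The definition asks this only for certain pairs $N_0,N_1$.)

\begin{fact}[{\cite[VIII, \S2]{Sh}}, see also \cite{Ab}]\label{pic}
Proper posets of size $\aleph_1$ have the $\aleph_2$-p.i.c. Under $\CH$, a countable support iteration of length at most $\omega_2$ of proper $\aleph_2$-p.i.c.\ posets is proper and has the $\aleph_2$-cc. If its length is less than $\omega_2$, it preserves $\CH$.
\end{fact}

\begin{lemma}
$\forceP_{\omega_2}$ preserves cardinals and forces $\OCAT$ and $\ARS$.
\end{lemma}

\begin{proof}
Under $\CH$ the ccc poset $\forceQ$ has size $\aleph_1$. For $\forceA$, let $N_0,N_1,h,p$ be as above, and take a descending sequence $(p_n)$ below $p$ which is generic over $N_0$. Since $h$ fixes hereditarily countable sets, $p_n$ and $h(p_n)$ have the same first coordinate. The limit of these first coordinates, together with the intersection of the clubs of all $p_n$ and $h(p_n)$, is a common lower bound of both sequences. It is the required $q$. So Fact \ref{pic} applies, by induction along the iteration. Let $V_\alpha$ be the model at stage $\alpha$.

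Every set of at most $\aleph_1$ reals belongs to some $V_\alpha$ with $\alpha<\omega_2$. So Lemma \ref{effect}(2) gives $\ARS$.

Suppose that in the final model an open graph $G$ is not countably chromatic on $X\subset2^\omega$. The iteration has the $\aleph_2$-cc, the intermediate models satisfy $\CH$, and no reals appear at stages of cofinality $\omega_1$. So the usual closure argument yields $\alpha<\omega_2$ of cofinality $\omega_1$ such that $G$ has a code in $V_\alpha$, the set $X\cap V_\alpha$ belongs to $V_\alpha$, and no sequence of closed $G$-independent sets coded in $V_\alpha$ covers $X\cap V_\alpha$. By Lemma \ref{effect}(1), the next two stages add an uncountable clique in $X$.
\end{proof}

The \emph{cone} of a condition is the set of its extensions. The next proof follows the standard pattern for iterating definable homogeneous forcings, see \cite{DF}.

\begin{lemma}\label{homogeneous}
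Any two conditions $p,q\in\forceP_{\omega_2}$ have extensions with isomorphic cones, up to equivalence of conditions.
\end{lemma}

\begin{proof}
Consider first conditions $(\sigma,\mathcal C),(\sigma',\mathcal C')$ of $\forceA$. Choose an ideal $M\in\mathcal C\cap\mathcal C'$ which contains the last ideals of both. Extend each condition by one step with last ideal $M$, and shrink both clubs to $\mathcal C\cap\mathcal C'$. The resulting conditions admit the same continuations, so exchanging the initial parts is an isomorphism of their cones. It changes the sets $Y_G$ only by countable sets. Therefore it does not change the poset $\forceQ$.

In $\forceQ$, a permutation of the copies of each factor moves any condition to one whose support is disjoint from that of a given second condition. So any two conditions of $\forceQ$ also have extensions with isomorphic cones.

Now construct, by recursion on $\alpha$, conditions $p'\res\alpha\le p\res\alpha$ and $q'\res\alpha\le q\res\alpha$, and isomorphisms $\pi_\alpha$ between their cones which commute with restriction. A generic filter $H$ containing $p'\res\alpha$ and its image $H'$ under $\pi_\alpha$ give the same extension of $L$. They also give the same $\alpha$-th iterand. For even $\alpha$ this is because $\forceA$ is definable without parameters, and for odd $\alpha$ it follows from the first paragraph.

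In this iterand, extend $p(\alpha)^H$ and $q(\alpha)^{H'}$ to conditions with isomorphic cones, as above. Names for the extensions and for the isomorphism define $p'(\alpha)$, $q'(\alpha)$ and $\pi_{\alpha+1}$. Outside the supports of $p$ and $q$, use the trivial conditions and the identity. Then supports change only inside a fixed countable set, so at limit stages the maps combine coordinatewise to an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{homogeneous}, the trivial condition of $\forceP_{\omega_2}$ decides every statement with ordinal parameters. So every ordinal definable real of the extension is in $L$. The extension has nonconstructible reals, as $\OCAT$ refutes $\CH$. The $\Pi^1_2$ set $\{(x,y):y\notin L\}$ therefore has no ordinal definable uniformization, since the value at the constant real $0$ would be an ordinal definable real outside of $L$. As $\omega_1=\omega_1^L$, Theorem B gives the prewellordering property.
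\end{proof}

\section{Some questions}

The main problem left open is whether the $\sigma$-closed factor can be dropped from Theorem A.

\begin{question}
Do $\MA$ and $\omega_1=\omega_1^L$ imply $\Sigma^1_3$-uniformization, or at least $\Sigma^1_3$-reduction?
\end{question}

We do not know how to include all ccc posets in the iteration of Section \ref{model} while keeping it homogeneous.

\begin{question}
Does $\Sigma^1_3$-uniformization follow from $\MA$, $\OCAT$, $\ARS$ and $\omega_1=\omega_1^L$?
\end{question}

\begin{question}
Can $\ARS$ be omitted from Theorem B?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

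\bibitem{Add} J. W. Addison, \emph{Some consequences of the axiom of constructibility}, Fund. Math. 46 (1959), 337--357.

\bibitem{AFMS} D. Asper\'o, S.-D. Friedman, M. A. Mota and M. Sabok, \emph{Bounded forcing axioms and Baumgartner's conjecture}, Ann. Pure Appl. Logic 164 (2013), 1178--1186.

\bibitem{Ba} J. Bagaria, \emph{Bounded forcing axioms as principles of generic absoluteness}, Arch. Math. Logic 39 (2000), 393--401.

\bibitem{Bau} J. E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. 79 (1973), 101--106.

\bibitem{CF} A. E. Caicedo and S.-D. Friedman, \emph{BPFA and projective well-orderings of the reals}, J. Symbolic Logic 76 (2011), 1126--1136.

\bibitem{CV} A. E. Caicedo and B. Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. 13 (2006), 393--408.

\bibitem{DF} N. Dobrinen and S.-D. Friedman, \emph{Homogeneous iteration and measure one covering relative to HOD}, Arch. Math. Logic 47 (2008), 711--718.

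\bibitem{GS} M. Goldstern and S. Shelah, \emph{The bounded proper forcing axiom}, J. Symbolic Logic 60 (1995), 58--73.

\bibitem{Ho1} S. Hoffelner, \emph{Forcing axioms and the uniformization-property}, arXiv:2001.07977.

\bibitem{Ho2} S. Hoffelner, \emph{The global $\Sigma^1_{n+2}$-uniformization property and BPFA}, Adv. Math. 470 (2025), 110272.

\bibitem{Ho3} S. Hoffelner, \emph{$\mathsf{MA}(\mathcal I)$ and a failure of separation on the third level}, arXiv:2507.01187.

\bibitem{Ho4} S. Hoffelner, \emph{Martin's axiom, large continuum and global $\Sigma^1_n$-uniformization}, arXiv:2605.21189.

\bibitem{Mo1} J. T. Moore, \emph{Open colorings, the continuum and the second uncountable cardinal}, Proc. Amer. Math. Soc. 130 (2002), 2753--2759.

\bibitem{Mo2} J. T. Moore, \emph{Set mapping reflection}, J. Math. Log. 5 (2005), 87--97.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

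\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{We} T. Weinert, \emph{The bounded Axiom A forcing axiom}, Math. Log. Quart. 56 (2010), 659--665.

\end{thebibliography}

\end{document}
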